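\documentclass[journal]{IEEEtran}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}

\renewcommand{\baselinestretch}{1.2}
\onecolumn

\begin{document}

\title{A Short Construction of Systematic Single-Deletion
Multiple-Substitution Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Song, Polyanskii, Cai and He (2020) proved that for every constant
$s\geq 2$ there are systematic single-deletion $s$-substitution
correcting codes of length $n$ with redundancy at most
$(3s+4)\log n+o(\log n)$, encoding complexity $O(n^{s+3})$ and
decoding complexity $O(n^{s+2})$. In this paper, we give a short
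proof of this theorem. The information sequence is protected by a
BCH syndrome for $2s$ substitutions and by its value, as a
polynomial, at one suitably chosen point. Neither higher order
Varshamov-Tenengolts checks nor syndrome compression is needed. The
codes obtained have redundancy $(2s+6)\log n+O(\log\log n)$, and
they are encoded in time $O(n^5)$ and decoded in time $O(n^2)$.
\end{abstract}

\section{Introduction}

The study of deletion correcting codes goes back to Levenshtein
\cite{Levenshtein}, who showed that the Varshamov-Tenengolts (VT)
codes correct one deletion with redundancy $\log n+O(1)$, where $n$
is the code length. For any constant number $t$ of deletions,
efficient codes with redundancy $O(\log n)$ were first found by
Brakensiek \emph{et al}.~\cite{BGZ}. Sima \emph{et al}.~\cite{SGB}
later obtained systematic codes that correct $t$ edits (insertions,
deletions or substitutions) with redundancy $4t\log n+o(\log n)$.
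Recently the coefficient of $\log n$ was lowered to $2t$
\cite{GSY}, \cite{XieChen} and, for $t\geq2$, to $2t-1$
\cite{EnGad}, with polynomial-time encoders that are not required to
be systematic.

Codes for one deletion together with $s$ substitutions were studied
by Smagloy \emph{et al}.~\cite{Smagloy}, who proved the asymptotic
lower bound $(s+1)\log n$ on their redundancy. The main theorem of
Song \emph{et al}.~\cite[Theorem 1]{Song20} provides, for each
constant $s\geq2$, systematic codes of this kind with redundancy
$$r\leq(3s+4)\log n+o(\log n),$$
encoding complexity $O(n^{s+3})$ and decoding complexity
$O(n^{s+2})$. It was extended to several deletions in \cite{Song22}.
Its proof has three steps. First, a case analysis of sign patterns
and a determinant computation show that $2s+1$ higher order VT
checks separate any two confusable sequences (see \cite{SunGe} for
another treatment). Second, pre-coding with a BCH code of distance
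$2s+1$ leaves at most $\Delta=n^{s+2}$ sequences confusable with a
given one. Third, the checks are shortened to about $2\log\Delta$
bits by syndrome compression, which rests on an upper bound for the
divisor function.

A more generic way to separate a sequence from its competitors is to
view them all as polynomials and to record a point at which the
sequence differs from every competitor, together with its value
there. This idea underlies the superimposed codes of Kautz and
Singleton \cite{KS} and Linial's coloring algorithm \cite{Linial}. Li
\emph{et al}.~\cite{LGF} used Linial's algorithm to replace syndrome
compression, and Bui, Wang and Vu used polynomial hashing for edit
correction, as described in \cite[Section 2.3]{GSY}. Applied directly
after the pre-coding of \cite{Song20}, however, these tools do not
give the above theorem. One evaluation costs $2\log(n\Delta)$ bits,
for a total of $(3s+6)\log n$. A further round of recoloring, as in
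\cite{LGF}, recovers the coefficient $3s+4$, but the encoder must then
color all competitors of its input, and the resulting time bound
exceeds $\Delta^2=n^{2s+4}$.

In this paper, we show that one evaluation is enough if the BCH code
corrects $2s$ substitutions, twice as many as the channel makes.
The sequences confusable with a given one lie in $2n^2$ Hamming balls
of radius $2s$, and each ball contains at most one sequence with the
right syndrome. Hence only $2n^2$ competitors remain, whatever the
value of $s$, and a field of size $O(n^3)$ contains a point that
excludes them all. The syndrome costs about $2s\log n$ bits, and the
point and the value cost about $3\log n$ bits each, so
$$r\leq(2s+6)\log n+O(\log\log n).$$
Since $2s+6\leq3s+4$ for $s\geq2$, this gives the bound of
\cite{Song20}, and improves it for $s\geq3$. The encoding and decoding
times are $O(n^5)$ and $O(n^2)$. Apart from basic facts on finite
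fields, the only result we quote is the classical BCH decoder.

The use of a BCH code to thin out the confusable sequences is due to
\cite{Song20}. The layout of the codeword (data, a hash, and a
repeated hash of the hash) follows \cite{BGZ} and \cite{Song20}. What
is new, to our knowledge, is the doubled BCH radius and the
observation that it makes the VT checks, the divisor bound and the
recoloring all unnecessary.

\subsection{Organization}
Section II contains the definitions and two standard lemmas. Section
III describes the code and derives the main theorem from one further
lemma, which is proved in Section IV. Section V discusses the case
$s=1$ and multiple deletions.

\subsection{Notations}
We use the following conventions.

1) We write $[a,b]=\{a,a+1,\ldots,b\}$ and $[L]=[1,L]$. Logarithms
have base two, and $d_H$ is the Hamming distance.

2) For $\bx=(x_1,\ldots,x_L)\in\{0,1\}^L$ and $D\subseteq[L]$,
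$\bx_D$ is the subsequence of $\bx$ on the positions in $D$. We
identify $\bx$ with the polynomial
$\bx(X)=\sum_{i=1}^Lx_iX^{i-1}\in\mathbb F_2[X]$.

3) For $\bw\in\{0,1\}^{L-1}$, $j\in[L]$ and $b\in\{0,1\}$, the
sequence $I_{j,b}(\bw)=(w_1,\ldots,w_{j-1},b,w_j,\ldots,w_{L-1})$ is
the result of inserting $b$ at position $j$.

4) The integer $s\geq1$ is fixed, and implied constants may depend on
it. All algorithms are deterministic. An operation on $O(\log n)$-bit
integers or field elements counts as one step. Bit complexity is
treated in Remark \ref{rem-bit}.

\section{Deletion and Substitution Correcting Codes}

For $\bx\in\{0,1\}^L$ with $L\geq2$, let
$$\mathscr B_{1,s}(\bx)=\big\{\by\in\{0,1\}^{L-1}:
d_H\big(\by,\bx_{[L]\backslash\{i\}}\big)\leq s
\text{ for some } i\in[L]\big\}.$$
Two sequences $\bx,\bx'\in\{0,1\}^L$ are \emph{confusable} if
$\mathscr B_{1,s}(\bx)\cap\mathscr B_{1,s}(\bx')\neq\emptyset$. A
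function $\mathcal E:\{0,1\}^k\rightarrow\{0,1\}^n$ defines a
\emph{single-deletion $s$-substitution correcting code} if every
$\by\in\mathscr B_{1,s}(\mathcal E(\bx))$ determines $\bx$. (If no
deletion occurs, the receiver drops the last symbol.) The
\emph{redundancy} of the code is $n-k$, and the code is
\emph{systematic} if $\bx$ appears unchanged in $k$ fixed positions of
$\mathcal E(\bx)$.

The first lemma, a form of \cite[Lemma 1]{Song20}, allows the parts of
a codeword to be decoded one at a time.

\begin{lem}\label{lem-split}
If $\bc\in\{0,1\}^n$, $\by\in\mathscr B_{1,s}(\bc)$ and
$1\leq a<b\leq n$, then
$\by_{[a,b-1]}\in\mathscr B_{1,s}(\bc_{[a,b]})$.
\end{lem}
\begin{IEEEproof}
The $i$th symbol of $\by$ comes from position $i$ or $i+1$ of $\bc$.
So the $b-a$ symbols of $\by_{[a,b-1]}$ come, in order, from all but
one of the positions in $[a,b]$, and at most $s$ of them were
substituted.
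\end{IEEEproof}

Given $L\geq2$, let $m=\lceil\log(L+1)\rceil$, so that
$L<2^m\leq2L$, and let $\gamma$ be a primitive element of
$\mathbb F_{2^m}$.\footnote{The fields and primitive elements depend
only on the lengths and are fixed with the code. Computing them does
not affect our time bounds: $\mathbb F_{2^d}$ can be constructed in
time polynomial in $d$ \cite{Shoup}, and $\gamma$ can be found by
trial in time $O(L^2)$.} The \emph{BCH syndrome} of $\bx\in\{0,1\}^L$
for $2s$ substitutions is the string of $2sm$ bits
$$h(\bx)=\big(\bx(\gamma),\bx(\gamma^3),\ldots,
\bx(\gamma^{4s-1})\big).$$
The second lemma is the textbook property of this syndrome.

\begin{lem}\label{lem-BCH}
For any $\bz\in\{0,1\}^L$ and any $\sigma\in\{0,1\}^{2sm}$, at most one
$\bc\in\{0,1\}^L$ satisfies $h(\bc)=\sigma$ and $d_H(\bc,\bz)\leq2s$.
In time $O(L)$ one can find it or decide that it does not exist.
\end{lem}
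\begin{IEEEproof}
The sum $\be$ of two such sequences has weight at most $4s$. As
$h(\be)=0$ and $\be(X^2)=\be(X)^2$, it vanishes at
$\gamma,\gamma^2,\ldots,\gamma^{4s}$. These equations form a
Vandermonde system on the support of $\be$, so $\be=\mathbf 0$. The
classical BCH decoder \cite[Ch.~9]{MS} recovers any pattern of weight
at most $2s$ from its syndrome in time $O(L)$: it solves linear systems
of constant size for the error locator polynomial and tests the $L$
positions. Apply it to $\sigma+h(\bz)$, add the output to $\bz$, and
check the two conditions.
\end{IEEEproof}

When this sequence $\bc$ exists, we denote it by $D_\sigma(\bz)$.

\section{Construction of Single-Deletion $s$-Substitution
Correcting Codes}

In this section, we construct the code for any number $k\geq2$ of
information bits. Its encoding function is
\begin{align}\label{eq-enc}
\mathcal E(\bx)=\Big(\bx,\;g(\bx),\;
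\text{Rep}_{2s+2}\big(g(g(\bx))\big)\Big),\qquad\bx\in\{0,1\}^k,
\end{align}
where $\text{Rep}_{2s+2}$ replaces each bit by a block of $2s+2$
copies, and $g$ is the function of the following lemma, used at two
different lengths. The lemma is proved in Section IV.

\begin{lem}\label{lem-g}
Let $L\geq2$ and $\xi(L)=(2s+6)\lceil\log(L+1)\rceil+2$. There is a
function $g:\{0,1\}^L\rightarrow\{0,1\}^{\xi(L)}$, computable in time
$O(L^5)$, such that every $\bx\in\{0,1\}^L$ can be computed in time
$O(L^2)$ from $g(\bx)$ and any $\by\in\mathscr B_{1,s}(\bx)$.
\end{lem}

The main result follows at once.

\begin{thm}\label{thm-main}
The function \eqref{eq-enc} defines a systematic single-deletion
$s$-substitution correcting code whose length $n$ and redundancy $r$
satisfy
$$r\leq(2s+6)\log n+O(\log\log n),$$
with encoding complexity $O(n^5)$ and decoding complexity $O(n^2)$. In
particular, for every $s\geq2$, the redundancy is at most
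$(3s+4)\log n+o(\log n)$, and the two complexities are $O(n^{s+3})$
and $O(n^{s+2})$.
\end{thm}
\begin{IEEEproof}
The code is systematic by \eqref{eq-enc}. With $n_1=\xi(k)$, its
redundancy is
$$n_1+(2s+2)\,\xi(n_1)\leq(2s+6)\log n+O(\log\log n).$$
Let $\by\in\mathscr B_{1,s}(\mathcal E(\bx))$. For each repetition
block, Lemma \ref{lem-split} gives $2s+1$ symbols of $\by$, at known
positions, of which at most $s$ differ from the repeated bit. Majority
votes therefore yield $g(g(\bx))$. By Lemma \ref{lem-split} again,
$$\by_{[k+1,k+n_1-1]}\in\mathscr B_{1,s}(g(\bx))\quad\text{and}\quad
\by_{[1,k-1]}\in\mathscr B_{1,s}(\bx),$$
so two applications of Lemma \ref{lem-g} yield first $g(\bx)$ and then
$\bx$. The time bounds are those of Lemma \ref{lem-g} with $L\leq n$.
Finally, $s\geq2$ implies $2s+6\leq3s+4$ and $5\leq s+3$.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem-g}}

Fix $\bx\in\{0,1\}^L$ and put $\sigma=h(\bx)$.

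\subsection{Definition of $g$}
Deleting one symbol of $\bx$ and inserting one symbol gives the
sequences
$$\bz^{(i,j,b)}=I_{j,b}\big(\bx_{[L]\backslash\{i\}}\big),\qquad
i,j\in[L],~b\in\{0,1\}.$$
Let $\mathscr N(\bx)$ be the set of those sequences
$D_\sigma\big(\bz^{(i,j,b)}\big)$ that exist and differ from $\bx$.
Then $|\mathscr N(\bx)|\leq2L^2$.

\emph{Claim 1}: If $\bc\neq\bx$ is confusable with $\bx$ and
$h(\bc)=\sigma$, then $\bc\in\mathscr N(\bx)$.

\begin{IEEEproof}[Proof of Claim 1]
By the triangle inequality,
$d_H\big(\bx_{[L]\backslash\{i\}},\bc_{[L]\backslash\{j\}}\big)\leq2s$
for some $i,j\in[L]$. Inserting $b=c_j$ at position $j$ of both
sequences gives $d_H\big(\bz^{(i,j,b)},\bc\big)\leq2s$. Hence
$\bc=D_\sigma\big(\bz^{(i,j,b)}\big)$.
\end{IEEEproof}

Let $\mathbb K=\mathbb F_{2^{3m+1}}$, so that
$2L^3<|\mathbb K|\leq16L^3$. For each $\bc\in\mathscr N(\bx)$, the
polynomial $\bx(X)-\bc(X)$ is nonzero and has fewer than $L$ roots in
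$\mathbb K$. Together these polynomials have fewer than $2L^3$ roots,
so some $\alpha\in\mathbb K$ satisfies
\begin{align}\label{eq-alpha}
\bc(\alpha)\neq\bx(\alpha)\qquad\text{for all }\bc\in\mathscr N(\bx).
\end{align}
Take the lexicographically first such $\alpha$ and define
$$g(\bx)=\big(h(\bx),\,\alpha,\,\bx(\alpha)\big).$$
This string has $2sm+2(3m+1)=\xi(L)$ bits.

\subsection{Recovering $\bx$}
The decoder knows $\sigma$, $\alpha$, $\bx(\alpha)$ and some
$\by\in\mathscr B_{1,s}(\bx)$. For each $j\in[L]$ and $b\in\{0,1\}$, it
computes $\bc=D_\sigma(I_{j,b}(\by))$, if this exists, and accepts
$\bc$ if
$$d_H\big(\bc_{[L]\backslash\{j\}},\by\big)\leq s\quad\text{and}\quad
\bc(\alpha)=\bx(\alpha).$$
When $j$ is the deleted position and $b=x_j$, we have
$d_H(I_{j,b}(\by),\bx)\leq s$, so $\bx$ is found and accepted.
Conversely, an accepted $\bc$ is confusable with $\bx$ and has syndrome
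$\sigma$, so $\bc=\bx$ by Claim 1 and \eqref{eq-alpha}. There are $2L$
trials, each of which takes time $O(L)$.

\subsection{Computing $g(\bx)$}
By Lemma \ref{lem-BCH}, in time $O(L^3)$ we can determine which triples
$(i,j,b)$ give a member of $\mathscr N(\bx)$, and store for each of them
the at most $2s$ positions where that member differs from
$\bz^{(i,j,b)}$.

To test one $\alpha\in\mathbb K$, tabulate
$1,\alpha,\ldots,\alpha^{L-1}$ and compute $\bx(\alpha)$. For fixed $i$
and $b$, the sequences $\bz^{(i,j,b)}$ and $\bz^{(i,j+1,b)}$ agree
outside positions $j$ and $j+1$. So $\bz^{(i,j,b)}(\alpha)$ takes
$O(L)$ additions for $j=1$ and $O(1)$ additions for each later $j$. At
most $2s$ more additions give the value of the corresponding member of
$\mathscr N(\bx)$. Thus \eqref{eq-alpha} is tested in time $O(L^2)$, and
trying all $\alpha\in\mathbb K$ takes time $O(L^5)$. This completes the
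proof of Lemma \ref{lem-g}.

\begin{rem}\label{rem-bit}
The bounds $O(n^{s+3})$ and $O(n^{s+2})$ do not depend on counting a
field operation as one step. Condition \eqref{eq-alpha} says that
$\alpha$ is not a root of
$\prod_{\bc\in\mathscr N(\bx)}(\bx(X)-\bc(X))$. A product of at most $N$
polynomials of total degree at most $N$ can be expanded, and evaluated
at $N$ points, with $N(\log N)^{O(1)}$ field operations
\cite[Chs.~8 and 10]{GG}. With $N=|\mathbb K|$, the same code is thus
encoded in $n^3(\log n)^{O(1)}$ bit operations. The decoder above uses
$n^2(\log n)^{O(1)}$ bit operations.
\end{rem}

\section{Conclusions and Discussions}

A BCH syndrome for $2s$ substitutions and one polynomial evaluation
suffice to prove the main theorem of \cite{Song20}. They also lower the
leading term of its redundancy by $(s-2)\log n$ and make the exponents
of both running times independent of $s$. We close with two complements
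that are not needed for that theorem.

\subsection{The Case $s=1$}
The theorem of \cite{Song20} assumes $s\geq2$. For $s=1$, Theorem
\ref{thm-main} gives the coefficient $8$, whereas $3s+4=7$. In this case
the uncompressed VT checks of \cite{Smagloy} and \cite{Song20} already
give the coefficient $6$. For completeness, here is a condensed form of
the sign argument of \cite{Song20}.

Put $S_i(\bx)=x_i+\cdots+x_L\in\mathbb Z$, and let $f(\bx)$ consist of
the three residues $\sum_{i=1}^Li^{j-1}S_i(\bx)\bmod 4L^j$, $j=1,2,3$.
These take $6\log L+O(1)$ bits. Suppose that $\bx,\bx'$ are confusable
and $f(\bx)=f(\bx')$. By symmetry, we may assume
$d_H\big(\bx_{[L]\backslash\{p\}},\bx'_{[L]\backslash\{q\}}\big)\leq2$
with $p\leq q$. Let $b=x'_q$ and
$\bz=I_{q,b}\big(\bx_{[L]\backslash\{p\}}\big)$, so that
$d_H(\bz,\bx')\leq2$, and write
$$u_i=S_i(\bx)-S_i(\bx')=\big(S_i(\bx)-S_i(\bz)\big)
+\big(S_i(\bz)-S_i(\bx')\big).$$
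The first term equals $x_p-b$ for $i<p$, $x_i-b$ for $p\leq i\leq q$,
and $0$ for $i>q$, so it always lies in $\{-b,1-b\}$. The second term
has absolute value at most $2$ and is constant on each of at most three
intervals that partition $[L]$. Hence $|u_i|\leq3$, and
$f(\bx)=f(\bx')$ gives $\sum_iu_iP(i)=0$ for every real polynomial $P$
of degree at most $2$. On each interval, $u_i$ takes values in a set of
two consecutive integers, so it is nonnegative throughout or nonpositive
throughout. Placing a root of $P$ between consecutive intervals of
opposite sign, we can make $P(i)\neq0$ and $u_iP(i)\geq0$ for all
$i\in[L]$. Then every $u_i$ is zero, and $\bx=\bx'$.

So $\bx$ is recovered by computing $f$ on the $O(L^2)$ sequences that can
produce $\by$. Using $f$ in place of $g$ in \eqref{eq-enc} gives
redundancy $6\log n+O(\log\log n)$, encoding time $O(n)$ and decoding
time $O(n^3)$. The bounds of \cite{Song20} therefore hold for $s=1$ as
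well.

\subsection{Generalization to Multiple Deletions}
For a constant number $t$ of deletions, define $\mathscr N(\bx)$ from
the at most $2^tL^{2t}$ sequences obtained from $\bx$ by $t$ deletions
and $t$ insertions. Claim 1 holds with the same proof, a field of size
$O(L^{2t+1})$ contains a point satisfying \eqref{eq-alpha}, and the
decoder tries all ways of inserting $t$ symbols. Lemma \ref{lem-split}
holds with $\by_{[a,b-t]}$ in place of $\by_{[a,b-1]}$, so repetition
blocks of length $2s+t+1$ suffice. This gives systematic $t$-deletion
$s$-substitution correcting codes with polynomial-time encoding and
decoding and redundancy $(4t+2s+2)\log n+O(\log\log n)$. For $s\geq3$,
this is smaller than the redundancy $(4t+3s)\log n+o(\log n)$ obtained
in \cite{Song22}.

\begin{thebibliography}{99}

\bibitem{Levenshtein}
V. I. Levenshtein, ``Binary codes capable of correcting deletions,
insertions, and reversals,'' \emph{Soviet Physics Doklady}, vol. 10,
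no. 8, pp. 707--710, 1966.

\bibitem{BGZ}
J. Brakensiek, V. Guruswami, and S. Zbarsky, ``Efficient low-redundancy
codes for correcting multiple deletions,'' \emph{IEEE Trans. Inf.
Theory}, vol. 64, no. 5, pp. 3403--3410, 2018.

\bibitem{SGB}
J. Sima, R. Gabrys, and J. Bruck, ``Optimal systematic $t$-deletion
correcting codes,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory (ISIT)},
2020.

\bibitem{GSY}
R. Gabrys, S. Singhvi, and E. Yaakobi, ``Making every edit count:
Efficient binary edit correction at the Gilbert--Varshamov bound,''
arXiv:2611.04023, 2026.

\bibitem{XieChen}
H. Xie and Z. Chen, ``Explicit edit codes via multicoloring,''
arXiv:2611.16835, 2026.

\bibitem{EnGad}
E. En Gad, ``Explicit codes correcting $t$ edits with redundancy
coefficient $2t-1$,'' arXiv:2612.29627, 2026.

\bibitem{Smagloy}
I. Smagloy, L. Welter, A. Wachter-Zeh, and E. Yaakobi,
``Single-deletion single-substitution correcting codes,'' \emph{IEEE
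Trans. Inf. Theory}, vol. 69, no. 12, pp. 7659--7671, 2023.

\bibitem{Song20}
W. Song, N. Polyanskii, K. Cai, and X. He, ``Systematic single-deletion
multiple-substitution correcting codes,'' arXiv:2006.11516, 2020.

\bibitem{Song22}
W. Song, N. Polyanskii, K. Cai, and X. He, ``Systematic codes correcting
multiple-deletion and multiple-substitution errors,'' \emph{IEEE Trans.
Inf. Theory}, vol. 68, no. 10, pp. 6402--6416, 2022.

\bibitem{SunGe}
Y. Sun and G. Ge, ``Correcting errors through partitioning and
burst-deletion correction,'' arXiv:2506.07609, 2025.

\bibitem{KS}
W. H. Kautz and R. C. Singleton, ``Nonrandom binary superimposed
codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 10, no. 4, pp. 363--377,
1964.

\bibitem{Linial}
N. Linial, ``Locality in distributed graph algorithms,'' \emph{SIAM J.
Comput.}, vol. 21, no. 1, pp. 193--201, 1992.

\bibitem{LGF}
Y. Li, R. Gabrys, and F. Farnoud, ``Constructing low-redundancy codes
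via distributed graph coloring,'' arXiv:2512.04197, 2025.

\bibitem{Shoup}
V. Shoup, ``New algorithms for finding irreducible polynomials over
finite fields,'' \emph{Math. Comp.}, vol. 54, no. 189, pp. 435--447,
1990.

\bibitem{MS}
F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of
Error-Correcting Codes}. Amsterdam: North-Holland, 1977.

\bibitem{GG}
J. von zur Gathen and J. Gerhard, \emph{Modern Computer Algebra}, 3rd
ed. Cambridge: Cambridge University Press, 2013.

\end{thebibliography}

\end{document}
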